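# On the weak nematic elasticity with finite director rotations

Claude

*Autonomous unpublished manuscript*

**Abstract**

The paper studies incompressible nematic solids with small strains and unrestricted rotations of the director. The free energy contains three independent moduli, the strain-director coupling, a semi-soft term and a uniform external field. Such solids form domains, and their macroscopic response is governed by an effective (quasiconvex) energy. We find all the combinations of moduli and fields for which this energy is convex. For a semi-soft solid without fields, convexity holds if and only if the shear modulus along the director does not exceed a weighted harmonic mean of the other two moduli. In every convex case, the effective energy is given by an exact formula and is attained by uniformly stressed laminates of order at most two. For soft solids with arbitrary moduli, it is found in closed form near the set of soft deformations. The Warner potential serves as an example.

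## 1. Introduction

In nematic elastomers, the mean orientation of the mesogenic groups can turn relative to the polymer network. Some shape changes are therefore accommodated at little or no cost in energy. The director does not have to turn uniformly, and stretched samples often break into stripes with opposite rotations (Kundler & Finkelmann (1995), Verwey et al (1996)).

De Gennes (1980) wrote the quadratic energy that couples strain with relative rotation. Golubovic & Lubensky (1989), Warner et al (1994) and Olmsted (1994) explained the soft modes. Leonov & Volkov (2003a,b) analysed the general quadratic energy without molecular assumptions, and identified softness with marginal stability. Their analysis is confined to infinitesimal rotations. It cannot say where softness ends, which domains appear, or what stress a sample with domains carries.

These questions are answered by the effective energy, obtained by minimizing over all microstructures. DeSimone & Dolzmann (2002) calculated it for the ideally soft Warner potential, and Šilhavý (2007) for a wider class of ideally soft solids. Conti et al (2002) treated semi-soft sheets, and Barnes et al (2023) computed semi-soft laminates in three dimensions numerically. Theories with small strains and large director rotations were discussed by DeSimone & Teresi (2009). In this setting, which is closest to ours, Cesana (2010) found the three-dimensional effective energy for isotropic moduli, and Cesana & DeSimone (2011) gave formulae for plane strain.

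Real nematic elastomers may have strongly anisotropic moduli (e.g. see Li et al (2026)). When the moduli turn with the director, differently oriented domains acquire different elastic strains under the same stress, and these strains need not fit together. To our knowledge, the three-dimensional effective energy has not been determined in this situation.

Our objective is to treat all five constants of the general weak theory, together with an external field. We derive an exact formula for the effective energy (Section 4), and show that it covers all the cases in which this energy is convex (Section 5).

## 2. Free energy for finite rotations of director

Below, $ab$ is a dyad, $\delta$ is the unit tensor, $X:Y=\mathrm{tr}(XY)$, and $X^d$ is the traceless part of $X$. Strains and extra stresses are symmetric and traceless. Frank elasticity is neglected.

Let the axis $x_1$ lie along the initial director $n_0$. The energy of Leonov & Volkov (2003a) is

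$$F=(\tfrac12G_0+G_1+\hat G_2)\varepsilon_{11}^2+\tfrac12G_0(\varepsilon_{22}^2+\varepsilon_{33}^2+2\varepsilon_{23}^2)+\sum_{k=2,3}\left[(G_0+G_1)\varepsilon_{1k}^2-2G_5\varepsilon_{1k}\nu_k+(G_3+G_4)\nu_k^2\right].\tag{1}$$

Here $\varepsilon$ is the strain and $\nu$ is the deflection of the director relative to the body. The scalar order parameter is absorbed in $\hat G_2$, and the decoupled spin about $n_0$ is omitted. We use the equivalent constants

$$k_\parallel=G_0+\tfrac43(G_1+\hat G_2),\quad k_s=G_0+G_1,\quad k_\perp=G_0,\quad \gamma=\frac{G_5}{k_s},\quad \beta=G_3+G_4-\frac{G_5^2}{k_s}.\tag{2}$$

Stability makes the three moduli $k$ and the constant $\beta$ positive. The marginal condition for soft shear is $\beta=0$. Throughout, we assume only that the three moduli are positive and that $\gamma\ne0$.

For a strain $Y$ and a unit vector $n$, put $Y_n=n\cdot Yn$ and

$$\|Y\|_n^2=\tfrac32k_\parallel Y_n^2+2k_s\left(|Yn|^2-Y_n^2\right)+k_\perp\left(|Y|^2-2|Yn|^2+\tfrac12Y_n^2\right).\tag{3}$$

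The factors multiplying the moduli are the squared lengths of three orthogonal parts of $Y$: stretching along $n$, shear in planes containing $n$, and shear transverse to $n$. Thus (3) is the general positive quadratic form with uniaxial symmetry.

We extend (1) to finite rotations by letting the moduli and the spontaneous strain follow the actual director:

$$W(E,n)=\tfrac12\|E-\gamma Q(n)\|_n^2-n\cdot Mn,\qquad Q(n)=nn-\delta/3,\tag{4}$$

$$E=\varepsilon+\gamma Q(n_0),\qquad M=\beta(n_0n_0-\delta)+\chi HH.\tag{5}$$

The last term in (5) describes a uniform field $H$, with $\chi$ proportional to the anisotropy of susceptibility. Below, $M$ may be any constant symmetric tensor.

For $H=0$ and $n=n_0+\nu+O(\nu^2)$, the quadratic part of (4) is exactly (1). The extension is a constitutive assumption, appropriate for $|\gamma|\ll1$, when small strains already produce large rotations. All that follows is exact for the energy (4).

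## 3. Complementary and effective energies

We introduce the compliances $J_\parallel=1/k_\parallel$, $J_s=1/k_s$, $J_\perp=1/k_\perp$ and their combinations

$$A=J_s-J_\perp,\qquad B=\tfrac34J_\parallel+\tfrac14J_\perp-J_s,\qquad D=A+B=\tfrac34(J_\parallel-J_\perp).\tag{6}$$

A parameter like $B$ separates materials of low and high shear stiffness in problems of optimal orientation (Pedersen (1989), see also Norris (2006)).

Let $\mathcal N$ be the convex set of non-negative symmetric tensors with unit trace. Its elements of rank one are the dyads $nn$. For a stress $\sigma$ and $N\in\mathcal N$, define

$$\Phi(\sigma,N)=\tfrac12J_\perp|\sigma|^2+A\,\sigma^2:N+B(\sigma:N)^2+\gamma\,\sigma:N+M:N,\tag{7}$$

$$\mathcal E(\sigma,N)=\frac{\partial\Phi}{\partial\sigma}=J_\perp\sigma+[A(\sigma N+N\sigma)+\lambda N]^d,\qquad \lambda=\gamma+2B\,\sigma:N.\tag{8}$$

Inverting the three moduli in (3) shows that $\Phi(\sigma,nn)$ is the complementary energy of a single domain. Completing the square gives, for all $E$, $\sigma$ and $n$,

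$$W(E,n)=\sigma:E-\Phi(\sigma,nn)+\tfrac12\|E-\mathcal E(\sigma,nn)\|_n^2.\tag{9}$$

Since (7) is quadratic in $N$, we also have the identities

$$\Phi(\sigma,N')=\Phi(\sigma,N)+K:(N'-N)+B[\sigma:(N'-N)]^2,\qquad K=A\sigma^2+\lambda\sigma+M,\tag{10}$$

$$\Phi(\sigma,N)=\sum_i p_i\Phi(\sigma,n_in_i)-B\sum_{i<j}p_ip_j(n_i\cdot\sigma n_i-n_j\cdot\sigma n_j)^2.\tag{11}$$

In (11), $N=\sum p_in_in_i$ is any convex combination of unit dyads.

The effective energy is defined by

$$\bar W(E)=\inf_\varphi\langle V(E+\nabla^s\varphi)\rangle,\qquad V(E)=\min_nW(E,n).\tag{12}$$

Here $\varphi$ runs over smooth periodic displacements with $\mathrm{div}\,\varphi=0$, $\nabla^s$ is the symmetric gradient, and the brackets denote the cell average. Taking $\varphi=0$, and averaging (9), we obtain for every $\sigma$

$$\sigma:E-\Phi_*(\sigma)\le\bar W(E)\le V(E),\qquad \Phi_*(\sigma)=\max_n\Phi(\sigma,nn).\tag{13}$$

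Two strains are called *compatible* if their difference is $ab+ba$ with $a\cdot b=0$. For traceless strains, this is equivalent to the vanishing of the determinant of the difference. Compatible strains can be layered, and

$$\bar W(\theta E^++(1-\theta)E^-)\le\theta\bar W(E^+)+(1-\theta)\bar W(E^-)\quad\text{if }\det(E^+-E^-)=0,\ \ 0\le\theta\le1.\tag{14}$$

Inequality (14) follows from Proposition 3.4 of Fonseca & Müller (1999). It states that the envelope of a continuous function over periodic zero-mean fields, subject to a first-order differential constraint of constant rank, is convex along the characteristic cone of the constraint. Here the fields are traceless and curl-free. For each wave vector $b\neq0$, the admissible amplitudes $ab$, $a\perp b$, form a two-dimensional space, so the rank is constant.

## 4. Reduced formula for effective energy

In this Section we assume that $B\le0$. The part of (7) quadratic in stress is $\frac12\sigma:\mathbb J(N)\sigma$, where

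$$\mathbb J(N)\sigma=J_\perp\sigma+[A(\sigma N+N\sigma)+2B(\sigma:N)N]^d.\tag{15}$$

By (11), the operator $\mathbb J(N)$ is positive definite for all $N\in\mathcal N$. We can therefore introduce the reduced energy

$$R(E)=\min_{N\in\mathcal N}\left\{\tfrac12(E-\gamma N^d):\mathbb J(N)^{-1}(E-\gamma N^d)-M:N\right\}.\tag{16}$$

The expression in braces equals $\max_\sigma[\sigma:E-\Phi(\sigma,N)]$. As a maximum of functions convex in $(E,N)$, it is jointly convex. Hence $R$ is convex.

*Lower bound.* Fix $E$. Let $N$ be a minimizer in (16), and let $\sigma$ be the corresponding maximizing stress, so that $E=\mathcal E(\sigma,N)$. Put $\Phi_0=\Phi(\sigma,N)$.

The derivative of the expression in braces with respect to $N$ is $-K$. Minimality gives $K:(N'-N)\le0$ for all $N'\in\mathcal N$. This means that the range of $N$ lies in the eigenspace $\mathcal T$ of the largest eigenvalue $\kappa$ of $K$. It also follows from (10) that $\Phi_*(\sigma)\le\Phi_0$. Thus (13) yields

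$$\bar W(E)\ge\sigma:E-\Phi_0=R(E).\tag{17}$$

*Splitting into domains.* Let $\mathcal F$ be the set of $N'\in\mathcal N$ with range in $\mathcal T$ and with $B\,\sigma:(N'-N)=0$. On $\mathcal F$, the quantities $\lambda$ and $\Phi(\sigma,N')=\Phi_0$ are constant, and the strain is affine:

$$E'=\mathcal E(\sigma,N')=J_\perp\sigma+L(N'),\qquad L(Z)=[A(\sigma Z+Z\sigma)+\lambda Z]^d.\tag{18}$$

By (9), every dyad in $\mathcal F$ satisfies

$$\bar W(E')\le\sigma:E'-\Phi_0.\tag{19}$$

To obtain equality in (17), we have to extend (19) to $N'=N$.

We call a plane $\Pi\subset\mathcal T$ *admissible* if there is a non-zero traceless symmetric tensor $Z$, with range in $\Pi$, such that

$$B\,\sigma:Z=0,\qquad \det L(Z)=0.\tag{20}$$

Suppose that the range of $N'\in\mathcal F$ contains an admissible plane. Then $N'+tZ$ belongs to $\mathcal F$ on a bounded interval containing $t=0$ in its interior, and the rank drops at both ends. The end strains are compatible. By (14), inequality (19) holds for $N'$ if it holds at the two ends. This device of rank reduction is familiar from the theory of quadratic maps (Barvinok (1995)). The new point is to make it agree with compatibility.

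Any plane in $\mathcal T$ that contains a principal axis $u$ of $\sigma$ is admissible. Indeed, let $\sigma u=\sigma_uu$, take a unit vector $v\perp u$ in the plane, and put $Z=uv+vu$. Then

$$\sigma:Z=0,\qquad L(Z)=ub+bu,\qquad b=A(\sigma_uv+\sigma v)+\lambda v\perp u.\tag{21}$$

In particular, a tensor of rank three can always be split. It remains to split tensors of rank two, whose range $\Pi\subset\mathcal T$ is prescribed. This is possible in each of the following cases.

(a) $B=0$. The first condition in (20) is void. The traceless symmetric tensors with range in $\Pi$ form a two-dimensional space. The continuous function $\det L(Z)$ is odd, so it vanishes somewhere on the unit circle of that space.

(b) $A=0$. Choose an orthonormal basis $u,v$ of $\Pi$ with $u\cdot\sigma v=0$. Then $Z=uv+vu$ satisfies (20), since $L(Z)=\lambda Z$.

(c) $A\neq0$, and $M$ has a repeated eigenvalue. Write $M=m\delta+m'll$ with a unit vector $l$. If $\sigma$ has a repeated eigenvalue, every plane contains a principal axis of $\sigma$, and (21) applies. We may thus assume that $\sigma$ has three distinct eigenvalues. Write

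$$K-\kappa\delta=P+m'll,\qquad P=A\sigma^2+\lambda\sigma+(m-\kappa)\delta.\tag{22}$$

Choose a unit vector $u\in\Pi$ orthogonal to $l$. Then $Pu=0$. Since $P$ is a quadratic polynomial in $\sigma$, its kernel is spanned by one or two principal axes of $\sigma$. In the first situation, $u$ is such an axis and (21) applies.

In the second situation, number the principal axes $e_i$ of $\sigma$ so that $e_2,e_3$ span the kernel. Then

$$P=\mu e_1e_1,\qquad \mu\ne0,\qquad A(\sigma_2+\sigma_3)+\lambda=0.\tag{23}$$

The tensor $\mu e_1e_1+m'll$ vanishes on $\Pi$, so its rank is at most one. Hence $m'=0$ or $l=\pm e_1$, and $K-\kappa\delta$ is a multiple of $e_1e_1$. If this multiple is non-zero, then $\Pi$ is spanned by $e_2,e_3$, and (21) applies again.

The only case left is $K=\kappa\delta$ together with (23). Here we treat the original tensor $N$ directly, whatever its rank. The four directors

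$$n=\left(\sqrt{N_{11}},\ \pm\sqrt{N_{22}},\ \pm\sqrt{N_{33}}\right)$$

have their dyads in $\mathcal F$. By (18) and (23), their strains have the same diagonal as $E$, and the component 23 vanishes for all of them and for $E$. Their remaining components are $\pm\ell_j\sqrt{N_{11}N_{jj}}$, where $\ell_j=A(\sigma_1+\sigma_j)+\lambda$ and $j=2,3$.

On the other hand, $E_{1j}=\ell_jN_{1j}$ and $N_{1j}^2\le N_{11}N_{jj}$. Thus $E$ lies in the rectangle with these four vertices. The sides of the rectangle have the compatible directions $e_1e_j+e_je_1$, and two applications of (14) give (19).

We have proved the following statement.

*Let $B\le0$. If $B=0$, or $A=0$, or $M$ has a repeated eigenvalue, then $\bar W(E)=R(E)$ for every strain $E$. The effective energy is convex, and is attained by a laminate of order at most two, with at most four directors and the same stress in all domains.*

In these cases, (13) and (17) show that $\bar W$ is the Legendre transform of $\Phi_*$. The latter is a maximum of uniformly convex functions. Hence $\bar W$ is differentiable, and the effective stress is

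$$\partial\bar W/\partial E=\mathbb J(N)^{-1}(E-\gamma N^d),\tag{24}$$

with any minimizer $N$ in (16).

## 5. Incompatible strains and criterion of convexity

We first establish a test for the loss of convexity. It rests on the known rigidity of two incompatible strains (Kohn (1991), Bhattacharya (1993)).

Suppose that, for some $\sigma$, the maximum in (13) is attained at exactly two dyads, and that their strains $E^\pm$, given by (8), satisfy

$$\det\Delta\neq0,\qquad \Delta=E^+-E^-.\tag{25}$$

By (9), the continuous function $g(E)=V(E)-\sigma:E+\Phi_*(\sigma)$ is non-negative, vanishes only at $E^\pm$, and grows quadratically.

If $\bar W$ were convex, then at the midpoint $E^0=(E^++E^-)/2$ there would be a sequence of displacements with $\langle g(E^0+\nabla^s\varphi)\rangle\to0$. The distance of $S=\nabla^s\varphi$ from the pair $\pm\Delta/2$ would then tend to zero in mean square. Use the principal axes of $\Delta$, numbered so that $\Delta_1\Delta_2>0$, which is possible by (25). Integration by parts gives

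$$\langle S_{11}S_{22}-S_{12}^2\rangle=-\tfrac14\langle(\partial_1\varphi_2-\partial_2\varphi_1)^2\rangle\le0.$$

However, the left side tends to $\Delta_1\Delta_2/4>0$. Thus $\bar W$ is not convex.

We now examine all the cases not covered in Section 4. Here $e_i$ and $M_i$ denote the principal axes and values of $M$.

*Case 1: $B>0$, $D\ne0$.* Take $\sigma$ diagonal and put $a_i=\gamma+2D\sigma_i$. These numbers are restricted only by $a_1+a_2+a_3=3\gamma$. Formulae (7) and (8) give

$$\Phi_i\equiv\Phi(\sigma,e_ie_i)=\tfrac12J_\perp|\sigma|^2+\frac{a_i^2-\gamma^2}{4D}+M_i,\qquad \mathcal E(\sigma,e_ie_i)=J_\perp\sigma+a_iQ(e_i).\tag{26}$$

The value $\Phi(\sigma,nn)$ depends only on the diagonal of $nn$. By (11), if $\Phi_1=\Phi_2>\Phi_3$ and $a_1\ne a_2$, the only maximizing dyads are $e_1e_1$ and $e_2e_2$. For them,

$$27\det\Delta=(2a_1+a_2)(a_1+2a_2)(a_1-a_2).\tag{27}$$

The equality $\Phi_1=\Phi_2$ holds for $a_1=t$ and $a_2=\pm\sqrt{t^2+4D(M_1-M_2)}$.

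- If $D>0$, take the minus sign and $t$ large. Then $a_3$ stays bounded.
- If $D<0$ and $M$ is not a multiple of $\delta$, number the axes so that $M_1\ne M_2$, and take the plus sign and $t$ large. Then $a_3/t\to-2$.
- If $D<0$ and $M$ is a multiple of $\delta$, take $(a_1,a_2,a_3)=(\gamma,-\gamma,3\gamma)$.

Each choice gives $\Phi_3<\Phi_1$ and a non-zero value in (27).

*Case 2: $B>0$, $D=0$, $M$ not a multiple of $\delta$.* Let $M_1>M_2$, and take

$$\sigma=\eta(e_1e_2+e_2e_1)+\tau Q(e_3)$$

with small $\eta>0$. For $v=(\cos\vartheta,\sin\vartheta,0)$, put $\sigma_v=v\cdot\sigma v$ and $q=\eta\cos2\vartheta$. Since $A=-B$,

$$\Phi(\sigma,vv)-\Phi(\sigma,e_3e_3)=v\cdot Mv-M_3-Bq^2+\gamma(\sigma_v-\sigma_{33}),\qquad \sigma_v-\sigma_{33}=\eta\sin2\vartheta-\tau.\tag{28}$$

For small $\eta$, this expression has a unique maximum modulo $\pi$. Its position is close to $\vartheta=0$ and does not depend on $\tau$. In particular, $q\neq0$ there. Fix this $v$, and choose $\tau$ so that the maximum equals zero. Then

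$$\gamma(\sigma_{33}-\sigma_v)=v\cdot Mv-M_3-Bq^2.$$

The right side is positive for small $\eta$ if $M_3<M_1$, and negative if $M_3\ge M_1$. Hence $\sigma_v\ne\sigma_{33}$.

Because $e_3$ is a principal axis of both $\sigma$ and $M$, the components 13 and 23 of $nn$ do not enter $\Phi$. By (11), the only maximizing dyads are $vv$ and $e_3e_3$. With $v'=e_3\times v$, formula (8) gives

$$\Delta=\gamma(vv-e_3e_3)-Bq(vv'+v'v),\qquad \det\Delta=\gamma B^2q^2\ne0.$$

*Case 3: $B<0$, $A\ne0$, all $M_i$ distinct.* We look for a symmetric tensor $X$ such that

$$AX^2+M=\kappa_0\delta-\rho ww,\qquad \rho>0,\quad |w|=1.\tag{29}$$

Put $\sigma=X^d$ and $\lambda=\frac23A\,\mathrm{tr}X$. Then $K$ differs from (29) by a multiple of $\delta$, so $\mathcal T$ is the plane orthogonal to $w$. For $N=nn$, the relation for $\lambda$ in (8) becomes

$$n\cdot Xn=x_*\equiv r\,\mathrm{tr}X-\frac{\gamma}{2B},\qquad r=\frac{D}{3B}.\tag{30}$$

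Let $u,v$ be an orthonormal basis of $\mathcal T$ with $X_{uv}=0$. If $x_*$ lies strictly between $X_{uu}$ and $X_{vv}$, exactly two dyads in $\mathcal T$ satisfy (30). They correspond to $n=u\cos\vartheta\pm v\sin\vartheta$, with $0<\vartheta<\pi/2$. By (10), they are the only maximizers.

For these dyads, $\Delta=A\sin2\vartheta\,(XZ+ZX)$ with $Z=uv+vu$. This tensor has zero diagonal in the basis $u,v,w$, and

$$\det\Delta=2A^3\sin^32\vartheta\,(X_{uu}+X_{vv})X_{uw}X_{vw}.\tag{31}$$

If $X_{uw}=0$, then $u$ is an eigenvector of $X$, and by (29) also of $M$. The same holds for $v$. Thus $X_{uw}X_{vw}\neq0$ whenever $w$ is not orthogonal to any of the axes $e_i$.

It is enough to find a diagonal solution of (29) with $w=e_3$, with positive distinct $X_i^2$, and with $x_*$ strictly between $X_1$ and $X_2$. Indeed, we can then tilt $w$ slightly at fixed $\kappa_0,\rho$, and continue $X$ as a square root with the same signs of eigenvalues. The condition on $x_*$ and the inequality $X_{uu}+X_{vv}\neq0$ persist, and (31) becomes non-zero.

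A diagonal solution requires $AX_1^2+M_1=AX_2^2+M_2>AX_3^2+M_3$. Take $X_1=t$ with $|t|$ large, so that $X_2=\pm t+O(1/t)$ and $X_2^2\ne X_1^2$.

- If $A>0$, take the minus sign and $X_3=1$. Then $x_*$ stays bounded.
- If $A<0$ and $r<1$, note that $r>0$. Take the minus sign and $X_3=\theta t$, where $1<\theta<1/r$. Then $x_*/t\to r\theta\in(0,1)$.
- If $A<0$ and $r\ge1$, take the plus sign and determine $X_3$ from $x_*=(X_1+X_2)/2$. This gives $X_3=-(2-1/r)t+\gamma/(2Br)+O(1/t)$. If $t$ and $\gamma/B$ have opposite signs, then $X_3^2-t^2\to\infty$.

Each choice meets all the requirements.

*Case 4: $B>0$, $D=0$, $M$ a multiple of $\delta$.* Now $k_\parallel=k_\perp<k_s$. Replacing $k_s$ by $k_\perp$ does not increase $W$, and leaves it unchanged when $n$ is a principal axis of $E$. After this replacement the moduli are isotropic, and the minimum over $n$ is attained on such an axis. Thus $V$ is unchanged, and Section 4 applies with $A=B=0$.

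Collecting the cases, we obtain the complete criterion.

*The effective energy of the solid (4) is convex if and only if one of the following conditions holds:*

*(i) $B=0$;*

*(ii) $B<0$, and either $k_s=k_\perp$ or $M$ has a repeated eigenvalue;*

*(iii) $B>0$, $k_\parallel=k_\perp$, and $M$ is a multiple of $\delta$.*

*In cases (i) and (ii) it is given by (16). In case (iii) it is given by (16) with $k_s$ replaced by $k_\perp$.*

Without fields, $M$ always has a repeated eigenvalue. For $\beta>0$, the criterion is then the single inequality

$$\frac4{k_s}\ge\frac3{k_\parallel}+\frac1{k_\perp},\qquad\text{that is,}\qquad \frac4{G_0+G_1}\ge\frac9{3G_0+4G_1+4\hat G_2}+\frac1{G_0}.\tag{32}$$

For $\beta=0$, convexity also holds when $G_1+\hat G_2=0$. This is the case that Leonov & Volkov (2003a) called maximal anisotropy.

## 6. Soft and semi-soft deformations

We set $H=0$ and $\gamma>0$. The case $\gamma<0$ follows by changing the sign of $E$.

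Consider first a soft solid, $\beta=0$, with *arbitrary* moduli. For principal strains $E_1\ge E_2\ge E_3$, put

$$y=E_1-\tfrac23\gamma,\qquad h=-E_3-\tfrac13\gamma,\qquad \tau=\frac{2h}{3J_\perp+J_\parallel},\qquad k=\max(k_\parallel,k_\perp).$$

The condition $h\le0$ means that $E=\gamma N^d$ for some $N\in\mathcal N$. The splitting of Section 4 with $\sigma=0$ works for any $B$, and gives $\bar W=0$. Conversely, $V$ is bounded below by a positive multiple of the squared distance to this convex set. By Jensen's inequality, $\bar W>0$ for $h>0$.

For a diagonal stress with $\sigma_1\ge\sigma_2\ge\sigma_3$, formula (7) gives

$$\Phi(\sigma,e_1e_1)-\Phi(\sigma,nn)=\sum_jn_j^2(\sigma_1-\sigma_j)\left[\gamma+A(\sigma_1+\sigma_j)+B(\sigma_1+n\cdot\sigma n)\right].$$

Hence $e_1e_1$ is a maximizer in (13) provided that

$$2(|A|+|B|)\max_i|\sigma_i|\le\gamma.\tag{33}$$

Let $h>0$ and $y\le J_\parallel\tau$. Take $\sigma=\tau\,\mathrm{diag}(1,1,-2)$, so that under (33) both $e_1e_1$ and $e_2e_2$ are maximizers. Their strains are compatible, have the third component $E_3$, and have the difference of the first two components equal to $\pm(\gamma+2D\tau)$. The inequality $y\le J_\parallel\tau$ is equivalent to $E_1-E_2\le\gamma+2D\tau$. Thus $E$ lies between these two strains, and the lower bound in (13) is attained, with the value $\frac32\tau h$.

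Let now $h>0$ and $y>J_\parallel\tau$. The single domain $n=e_1$ carries the stress with $\sigma_1=k_\parallel y$ and $\sigma_2-\sigma_3=k_\perp(2h-y)\ge0$. The inequality $y>J_\parallel\tau$ is equivalent to $\sigma_1>\sigma_2$. Under (33), the two bounds in (13) coincide.

In both regions, $\max|\sigma_i|\le2kh$. We conclude that *for any moduli, and all strains with $4k(|A|+|B|)h\le\gamma$,*

$$\bar W=\begin{cases}0,&h\le0,\\[1mm] \dfrac{3h^2}{3J_\perp+J_\parallel},&h>0,\ y\le J_\parallel\tau,\\[3mm] \frac34k_\parallel y^2+\frac14k_\perp(2h-y)^2,&h>0,\ y>J_\parallel\tau.\end{cases}\tag{34}$$

For isotropic moduli there is no restriction on $h$, and (34) recovers the incompressible result of Cesana (2010). The modulus $k_s$ affects only the range of validity of (34).

Consider next a semi-soft solid with small $\beta>0$ and $n_0=e_1$, under the transverse tension $\sigma=TQ(e_2)$. The maximizers of $\Phi$ have $N_{33}=0$, and the part of $\Phi$ depending on $p=N_{22}$ is

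$$\left(\gamma T+\tfrac13AT^2-\beta\right)p+BT^2\left(p-\tfrac13\right)^2.$$

For $B\le0$, stripes with directors $(\sqrt{1-p},\pm\sqrt p,0)$ occur along the plateau

$$\gamma T+\left[\tfrac13A+2B\left(p-\tfrac13\right)\right]T^2=\beta,\qquad 0\le p\le1.\tag{35}$$

The stress rises along this plateau by $-2B\beta^2/\gamma^3+O(\beta^3)$. Thus the parameter that controls convexity also controls the slope of the plateau.

For $B>0$, the maximizing director jumps from $e_1$ to $e_2$ at $\gamma T+\frac13DT^2=\beta$. There (27) gives

$$27\det\Delta=-6\gamma DT(3\gamma+2DT).$$

If $D\ne0$, convexity is therefore lost already at the small stress $T\approx\beta/\gamma$. The large stresses used in Section 5 are not needed in this situation.

## 7. Example: Warner potential

For the Warner potential with shear modulus $G$ and step lengths $l_\parallel,l_\perp$, the constants given by Leonov & Volkov (2003a) turn (2) into

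$$\gamma=\frac{l_\parallel-l_\perp}{l_\parallel+l_\perp},\quad\beta=0,\quad k_\perp=2G,\quad k_s=\frac{2G}{1-\gamma^2},\quad k_\parallel=2G\left(1-\tfrac23\alpha\right).\tag{36}$$

Here $0\le\alpha<3/2$ measures the response of the scalar order parameter to strain, through $\hat G_2=G_2-\alpha G$. Consequently,

$$D=\frac{3\alpha}{4G(3-2\alpha)},\qquad B=D+\frac{\gamma^2}{2G}>0.$$

With frozen order parameter, $\alpha=0$, the extended energy (4) belongs to the exceptional case (iii), and $\bar W$ is convex. For any $\alpha>0$, it is not convex. Formula (34) still holds near the soft set, and its middle branch becomes

$$\bar W=G\,\frac{3-2\alpha}{2-\alpha}\,h^2.$$

The term $\gamma^2/2G$ in $B$ is too small to be significant in a geometrically linear theory, but these conclusions do not depend on it.

## 8. Conclusions

1. The general weak nematic energy was extended to finite director rotations, with all five constants retained and with a uniform external field.

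2. Conditions (i)-(iii) are necessary and sufficient for the convexity of the effective energy. For a semi-soft solid without fields, they reduce to inequality (32).

3. In every convex case, the effective energy and stress are given at all strains by (16) and (24). The minimization over microstructures reduces to a convex problem for one order tensor, and laminates of order at most two are optimal.

4. For soft solids with arbitrary moduli, the soft deformations are exactly those with $E_3\ge-\gamma/3$, for $\gamma>0$. The effective energy near them is given by (34).

5. In all the other cases, convexity fails because two incompatible strains coexist under the same stress. The value of the effective energy at every strain has not been found in these cases, and remains an open problem.

## References

Barnes M., Feng F., Biggins J.S., 2023. Surface instability in a nematic elastomer. arXiv:2303.07215.

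Barvinok A.I., 1995. Problems of distance geometry and convex properties of quadratic maps. Discrete Comput. Geom., 13, 189-202.

Bhattacharya K., 1993. Comparison of the geometrically nonlinear and linear theories of martensitic transformation. Contin. Mech. Thermodyn., 5, 205-242.

Cesana P., 2010. Relaxation of multiwell energies in linearized elasticity and applications to nematic elastomers. Arch. Rational Mech. Anal., 197, 903-923.

Cesana P., DeSimone A., 2011. Quasiconvex envelopes of energies for nematic elastomers in the small strain regime and applications. J. Mech. Phys. Solids, 59, 787-803.

Conti S., DeSimone A., Dolzmann G., 2002. Semisoft elasticity and director reorientation in stretched sheets of nematic elastomers. Phys. Rev. E, 66, 061710.

de Gennes P.G., 1980. Weak nematic gels. In: Liquid Crystals of One- and Two-Dimensional Order, Helfrich W., Heppke G., Eds., Springer, Berlin, 231-237.

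DeSimone A., Dolzmann G., 2002. Macroscopic response of nematic elastomers via relaxation of a class of SO(3)-invariant energies. Arch. Rational Mech. Anal., 161, 181-204.

DeSimone A., Teresi L., 2009. Elastic energies for nematic elastomers. Eur. Phys. J. E, 29, 191-204.

Fonseca I., Müller S., 1999. A-quasiconvexity, lower semicontinuity, and Young measures. SIAM J. Math. Anal., 30, 1355-1390.

Golubovic L., Lubensky T.C., 1989. Nonlinear elasticity of amorphous solids. Phys. Rev. Lett., 63, 1082-1085.

Kohn R.V., 1991. The relaxation of a double-well energy. Contin. Mech. Thermodyn., 3, 193-236.

Kundler I., Finkelmann H., 1995. Strain-induced director reorientation in nematic liquid single crystal elastomers. Macromol. Rapid Commun., 16, 679-686.

Leonov A.I., Volkov V.S., 2003a. On the weak nematic elasticity. arXiv:cond-mat/0302428.

Leonov A.I., Volkov V.S., 2003b. Analysis of weak elasticity of nematic solids using a continuum approach. arXiv:cond-mat/0307146.

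Li D., Yi X., Feng F., 2026. A transversely isotropic constitutive model for semisoft elasticity in main-chain liquid crystal elastomers. arXiv:2611.10060.

Norris A.N., 2006. Optimal orientation of anisotropic solids. Quart. J. Mech. Appl. Math., 59, 29-53.

Olmsted P.D., 1994. Rotational invariance and Goldstone modes in nematic elastomers and gels. J. Phys. II, 4, 2215-2230.

Pedersen P., 1989. On optimal orientation of orthotropic materials. Struct. Optim., 1, 101-106.

Šilhavý M., 2007. Ideally soft nematic elastomers. Netw. Heterog. Media, 2, 279-311.

Verwey G.C., Warner M., Terentjev E.M., 1996. Elastic instability and stripe domains in liquid crystalline elastomers. J. Phys. II, 6, 1273-1290.

Warner M., Bladon P., Terentjev E.M., 1994. "Soft elasticity" - deformation without resistance in liquid crystal elastomers. J. Phys. II, 4, 93-102.
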